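\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\im}{im}

\title{Sharp thresholds for eigenvalue confinement and the spectral gap\\ in random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
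\maketitle

\begin{abstract}
We locate the spectral edges of the adjacency operator of the Linial--Meshulam complex $X(d,n,p)$ assuming only that $nq\to\infty$, where $q=p(1-p)$. Earlier sharp results required $nq\gg\log n$. We prove that the $\binom{n-1}{d}$ smallest eigenvalues stick to the support of the semicircle law precisely down to $nq=d\log n/(\log 4-1)$. Below this threshold there are outliers, which we match with the $(d-1)$-cells of large degree. The spectral gap persists down to $np=d\sqrt{2\log n/\log\log n}$, where it closes. While it is open, the remaining $\binom{n-1}{d-1}$ eigenvalues form a cluster with endpoints $(n-d)p+1-p\pm(2+o(1))\sqrt{(d-1)q\log n}+o(1)$. The proof combines a moment estimate for a non-backtracking operator indexed by $d$-cells with a Schur complement argument on the cells of atypical degree.
\end{abstract}

\section{Introduction}

The extreme eigenvalues of the Erd\H{o}s--R\'enyi graph $G(n,p)$ are well understood. For dense graphs, the top eigenvalue is close to $(n-1)p+1-p$ and the others stick to the support of the semicircle law \cite{FK81}. The latter property holds for $np\gg\log n$ \cite{BBK20} and fails for $np\ll\log n$ \cite{BBK19}. Alt, Ducatez and Knowles \cite{ADK21} and Tikhomirov and Youssef \cite{TY21} showed that the transition is caused by vertices of large degree and takes place at $np=b_*\log n$, where
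\[
b_*:=\frac1{\log4-1}.
\]
In still sparser graphs, the top eigenvalue is asymptotically the larger of $np$ and the square root of the maximal degree \cite{KS03}.

The subject of this paper is the Linial--Meshulam complex $X(d,n,p)$ \cite{LM06,MW09}. It has $n$ vertices and all cells of dimension less than $d$, and it contains each $d$-cell independently with probability $p$. Write
\[
q:=p(1-p),\qquad N:=\binom nd,\qquad M:=\binom{n-1}{d},
\]
and let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of its adjacency operator $A$. Gundert and Wagner \cite{GW16} proved that for $np\ge C\log n$ the $M$ smallest eigenvalues are $O(\sqrt{np})$ and the others are $np+O(\sqrt{np})$. Knowles and Rosenthal \cite{KR17} obtained the optimal interval $\sqrt{dnq}\,[-2-o(1),2+o(1)]$ for the first group when $nq\gg\log^4n$. If in addition $q\log^6n$ is small, they confined the second group to $np+[-7d,7d]$. Leibzirer and Rosenthal \cite{LR22} replaced the condition $nq\gg\log^4n$ by $nq\gg\log n$. To our knowledge this is the best previous result, and the edges have not been determined for $nq=O(\log n)$.

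Our results cover the whole range $nq\to\infty$, in which the semicircle law holds. Informally, there is an explicit number $E=E(d,n,p)$, see \eqref{eq:E}, such that if $np>(1+\eps)E$ then with high probability
\begin{equation}\label{eq:sketch}
\lambda_i\in\begin{cases}
(1+o(1))\,[-E,E]&\text{if }i\le M,\\[2pt]
(n-d)p+1-p+\bigl((2+o(1))\sqrt{(d-1)q\log n}+o(1)\bigr)[-1,1]&\text{if }i>M,
\end{cases}
\end{equation}
and all four endpoints are attained. For every $p$ in this range of $nq$ the spectral gap is
\begin{equation}\label{eq:gap}
\lambda_{M+1}-\lambda_M=(np-E)_++o(E).
\end{equation}

This goes beyond \cite{KR17,LR22} in three ways. First, $E=2\sqrt{dnq}$ if and only if $nq\ge d\,b_*\log n$. This is therefore the exact threshold for confinement to the support of the semicircle law, and below it we locate the outliers individually. Second, \eqref{eq:gap} shows that the gap opens at $np=d\sqrt{2\log n/\log\log n}$. This is far below the density $np=d\log n$ at which the last $(d-1)$-cell of degree zero disappears. Third, the description of the upper cluster needs no upper bound on $q$. For $p\log n\to0$ the window $np+[-7d,7d]$ shrinks to $np+1+o(1)$, while for $q\log n\to\infty$ no window of bounded length contains the cluster.

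Let us describe the proof and what it borrows. For $d\ge2$ the entries of $A$ are dependent. Moreover, $\E[A]$ has about $n^{d-1}/(d-1)!$ large eigenvalues, so that interlacing alone cannot transfer outliers from $A-\E[A]$ to $A$. In Section \ref{sec:form} we bound $A-\E[A]$ by a diagonal matrix, following the strategy of \cite{BBK20,ADK21} for graphs: a moment bound for a non-backtracking operator is fed into an Ihara--Bass formula. Related formulas with matrix weights and for hypergraphs appear in \cite{BC19,SZ22}. The new point is a count of walks that is non-backtracking on $d$-cells, in which the number of cycles is controlled by the number of missing $0$-cells. In Section \ref{sec:outliers} we find the outliers. The function $\Lambda$ that locates them is the one of \cite{ADK21,TY21}. In place of the pruning and tridiagonalization of \cite{ADK21}, we compute a Schur complement in operator norm, which also shows that the outliers survive the removal of the large eigenspace of $\E[A]$. In Section \ref{sec:main} we treat the upper cluster. We start from the block decomposition used in \cite{KR17}, and exploit that $A$ acts on coboundaries as the degree operator. The cluster is then governed by a diagonal matrix plus a Wigner-type matrix, a structure familiar from random Laplacians (see \cite{Don26} for complexes).

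\section{Results}

Fix $d\ge2$. Let $K^j$ be the set of $j$-cells, that is, of subsets $\{x_0<\dots<x_j\}$ of $\{1,\dots,n\}$. Let $\Omega^j:=\R^{K^j}$ with the standard inner product. The coboundary operator $\delta_j:\Omega^j\to\Omega^{j+1}$ is given by $(\delta_jf)(\{x_0<\dots<x_{j+1}\})=\sum_i(-1)^if(\{x_0,\dots,x_{j+1}\}\setminus\{x_i\})$. We write $\tau$, $\sigma$, $\rho$ for cells of dimension $d$, $d-1$, $d-2$ respectively. A \emph{face} of $\tau$ is a cell $\sigma\subset\tau$.

Let $(\chi_\tau)_{\tau\in K^d}$ be independent Bernoulli variables with mean $p=p(n)$. The $d$-cells of $X=X(d,n,p)$ are those with $\chi_\tau=1$. Let $\Pi_\tau$ be the coordinate projection of $\Omega^{d-1}$ onto the faces of $\tau$, and let $b_\tau\in\Omega^{d-1}$ be the boundary of $\tau$, so that $\langle b_\tau,f\rangle=(\delta_{d-1}f)(\tau)$. The adjacency operator is the degree operator minus the upper Laplacian:
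\[
A:=\sum_\tau\chi_\tau A_\tau,\qquad A_\tau:=\Pi_\tau-b_\tau b_\tau^*.
\]
The entry $(\sigma,\sigma')$ of $A_\tau$ is $\pm1$ if $\sigma,\sigma'$ are distinct faces of $\tau$, and zero otherwise. Abbreviate $\delta:=\delta_{d-2}$. It is standard (see \cite[Lemma 8]{GW16}) that $P:=\delta\delta^*/n$ is an orthogonal projection of rank $N-M=\binom{n-1}{d-1}$, that $Pb_\tau=0$, and that $\sum_\tau A_\tau=nP-d$. Hence, with $\xi_\tau:=\chi_\tau-p$,
\begin{equation}\label{eq:B}
B:=A-\E[A]=\sum_\tau\xi_\tau A_\tau=A-npP+dp.
\end{equation}
We denote by $\ov B$ the compression of $B$ to the $M$-dimensional space $\ker P$. For a symmetric matrix, $\lambda_k(\cdot)$ is the $k$-th smallest and $\mu_k(\cdot)$ the $k$-th largest eigenvalue, and $\lambda_k:=\lambda_k(A)$.

Define
\[
h(\alpha):=\alpha\log\alpha-\alpha+1,\qquad
\Lambda(\alpha):=\begin{cases}2&\text{if }\alpha\le2,\\ \alpha/\sqrt{\alpha-1}&\text{if }\alpha>2.\end{cases}
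\]
For $\gamma\in[0,d)$ let $\wh\alpha_\gamma>1$ be the solution of $nq\,h(\wh\alpha_\gamma)=(d-\gamma)\log n$, and put
\begin{equation}\label{eq:E}
E:=\sqrt{dnq}\,\Lambda(\wh\alpha_0),\qquad \theta:=(n-d)p+1-p.
\end{equation}
\emph{High probability} means probability $1-o(1)$. A statement holds with \emph{very high probability} if, for every fixed $D>0$, it holds with probability $1-O(n^{-D})$; its error terms are allowed to depend on $D$.

\begin{thm}[Eigenvalue confinement]\label{thm:main}
Let $d\ge2$ and $nq\to\infty$. The following hold with high probability.
\begin{enumerate}
\item[(1)] $\lambda_1=-(1+o(1))E$ and $\|A-\E[A]\|=(1+o(1))E$.
\item[(2)] If $\liminf np/E>1$, then $\lambda_M=(1+o(1))E$ and
\begin{align*}
\lambda_{M+1}&=\theta-(2+o(1))\sqrt{(d-1)q\log n}+o(1),\\
\lambda_N&=\theta+(2+o(1))\sqrt{(d-1)q\log n}+o(1).
\end{align*}
If $p\ge n^{-1/2}$, the two additive terms $o(1)$ may be omitted.
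\item[(3)] If $\limsup np/E\le1$, then $\lambda_N=(1+o(1))E$ and $\lambda_{M+1}-\lambda_M=o(E)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:E}
Since $h(2)=1/b_*$, we have $E=2\sqrt{dnq}$ for $nq\ge d\,b_*\log n$. For $nq=b\log n$ with $b<d\,b_*$, we have $E=\sqrt{dnq}\,\alpha/\sqrt{\alpha-1}$, where $\alpha>2$ solves $h(\alpha)=d/b$. For $nq=o(\log n)$,
\[
E=(1+o(1))\,d\,\sqrt{\frac{\log n}{\log(\log n/(nq))}}.
\]
\end{rem}

\begin{cor}[Spectral gap]\label{cor:gap}
If $nq\to\infty$, then \eqref{eq:gap} holds with high probability. In particular, if $np=c\sqrt{\log n/\log\log n}$ for a fixed $c>0$, then $(\lambda_{M+1}-\lambda_M)/(np)$ converges in probability to $(1-\sqrt2\,d/c)_+$.
\end{cor}

Theorem \ref{thm:main} rests on a correspondence between eigenvalues and degrees. Put
\[
\alpha_\sigma:=\frac1{nq}\sum_{\tau\supset\sigma}\xi_\tau^2,
\]
and let $\alpha_{(1)}\ge\dots\ge\alpha_{(N)}$ be these numbers in decreasing order. For $p\to0$, $\alpha_\sigma$ is essentially the degree of $\sigma$ divided by $np$.

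\begin{thm}[Outliers]\label{thm:outliers}
Let $nq\to\infty$ and $k_n=o(N)$. With very high probability, uniformly in $1\le k\le k_n$, each of the numbers $\mu_k(\pm B)$, $\mu_k(\pm\ov B)$ and $-\lambda_k$ is equal to
\[
\sqrt{dnq}\,\Lambda(\alpha_{(k)})+o(E).
\]
\end{thm}

The last statement has polynomial error probabilities, like the theorems of \cite{KR17,LR22}.

\begin{cor}[Threshold for confinement]\label{cor:threshold}
Let $nq\to\infty$.
\begin{enumerate}
\item[(1)] Fix $D\ge0$ and $\eps>0$, and let $nq\ge(d+D)b_*\log n$. With probability $1-o(n^{-D})$, the $M$ smallest eigenvalues of $A$ lie in $\sqrt{dnq}\,[-2-\eps,2+\eps]$, and the others are within $C_{d,D}\sqrt{q\log n}+\eps$ of $\theta$.
\item[(2)] If $nq\le b\log n$ for a fixed $b<d\,b_*$, then there is $\eps>0$ such that $\lambda_1<-(2+\eps)\sqrt{dnq}$ with high probability.
\item[(3)] There is $c=c(d)>0$ such that for $nq\ge\log n$, with very high probability,
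\[
\max_{i\le M}|\lambda_i|\le\sqrt{dnq}\,\Bigl(2+O\Bigl(\sqrt{\tfrac{\log n}{nq}}+n^{-c}\Bigr)\Bigr).
\]
\end{enumerate}
\end{cor}

\begin{rem}
The error in (3) improves on the error $(\log^4n/(nq))^{1/6}$ of \cite[Theorem 2.1]{KR17} when $nq$ is at most a small power of $n$. We claim no better rate for denser complexes. Note also that for $p<n^{-1/2}$, Theorem \ref{thm:main}(2) determines the upper cluster only up to $o(1)$, and so does not identify the order of its width.
\end{rem}

\paragraph{Conventions.}
From now on $nq\to\infty$, the number $D>0$ is fixed, and $n$ is large. Constants $C,c$ may depend on fixed parameters. The terms $O(\cdot)$ and $o(\cdot)$ stand for deterministic bounds, and for matrices they refer to the operator norm. Inequalities between symmetric matrices are inequalities of quadratic forms. For $S\subset K^{d-1}$, $\ind_S$ is the coordinate projection onto $S$. We set
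\[
\Delta:=nq\,\wh\alpha_0 .
\]
Then $nq\le\Delta=O(nq+\log n)$ and $\sqrt{d\Delta}\le E\le2\sqrt{d\Delta}$. It suffices to prove our statements along a subsequence of any given subsequence, so we assume that
\[
a:=\lim_{n\to\infty}nq/\Delta\in[0,1]
\]
exists. If $a=1$ then $nq/\log n\to\infty$. If $a<1$ then $nq\le\Delta=O(\log n)$.

\section{A quadratic form bound for $A-\E[A]$}\label{sec:form}

Introduce the diagonal matrices
\[
Y:=\sum_\tau\xi_\tau\Pi_\tau,\qquad V:=\sum_\tau\xi_\tau^2\Pi_\tau=(n-d)q+(1-2p)Y,
\]
where we used $\xi_\tau^2=q+(1-2p)\xi_\tau$. Their entries are denoted by $Y_\sigma$ and $V_\sigma=nq\,\alpha_\sigma$. We normalize
\[
H:=B/\sqrt{d\Delta},\qquad v:=V/\Delta .
\]
Bennett's inequality \cite[Theorem 2.9]{BLM13} says that a sum $\Sigma$ of independent centered variables, bounded by $1$ in absolute value and with total variance at most $w$, satisfies
\begin{equation}\label{eq:bennett}
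\Prob(\Sigma\ge x)\le e^{-w\,h(1+x/w)}\le e^{-x^2/(2w+2x/3)}\qquad(x>0).
\end{equation}
The formula $h(1+u)=u^2\int_0^1\frac{1-s}{1+su}\,\mathrm ds$ and convexity give $h(1+\eps u)\ge\min\{\eps,\eps^2\}h(1+u)$ for $\eps,u>0$. Hence, for any set $F$ of $d$-cells containing a given $\sigma$, and for $\eps>0$ and $\alpha>1$,
\begin{equation}\label{eq:tail}
\Prob\Bigl(\Bigl|\sum_{\tau\in F}\xi_\tau\Bigr|\ge\eps\Delta\Bigr)\le2n^{-d\min\{\eps,\eps^2\}},\qquad
\Prob(\alpha_\sigma\ge\alpha)\le e^{-nq\,h(\alpha)}.
\end{equation}
In particular $Y=O(\Delta)$ and $v=O(1)$ with very high probability. If $a=1$, then \eqref{eq:bennett} gives $v=1+o(1)$ with very high probability.

\begin{thm}\label{thm:form}
The following hold with very high probability.
\begin{enumerate}
\item[(1)] $H=O(1)$, and $\pm H\le t+v/t+o(1)$ for every fixed $t>\sqrt a$.
\item[(2)] If $nq\ge\log n$, then $\|B\|\le2\sqrt{dnq}+O(\sqrt{\log n}+n^{-c}\sqrt{nq})$, where $c=c(d)>0$.
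\end{enumerate}
\end{thm}

Define the \emph{non-backtracking operator} $\cN$ on $\bigoplus_{\tau\in K^d}\Omega^{d-1}$ by
\[
(\cN f)_\tau:=\sum_{\tau'\ne\tau}\xi_{\tau'}A_{\tau'}f_{\tau'},
\]
and let $\spr\cN$ be its spectral radius. The theorem follows from the next two statements.

\begin{lem}\label{lem:IB}
If $s>\max\{\spr\cN,2d\}$, then
\[
\pm B\le s+\frac{dV+d(\|B\|+d)}{s-d}.
\]
\end{lem}

\begin{prop}\label{prop:spr}
There is $c_0=c_0(d)>0$ such that, for any deterministic $\kappa\ge\sqrt{dnq}$, with very high probability $\spr\cN\le\kappa\bigl(1+O(\kappa^{-1/2}+n^{-c_0})\bigr)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:form}]
For (1), take $\kappa=\max\{\sqrt{dnq},\Delta^{1/4}\}$, so that $\kappa\to\infty$ and $\kappa/\sqrt{d\Delta}\to\sqrt a$. Lemma \ref{lem:IB} then applies with $s=t\sqrt{d\Delta}$ and gives
\[
\pm H\le t+(1+o(1))v/t+o(1)(1+\|H\|).
\]
Since $v=O(1)$, this implies first that $H=O(1)$, and then the claim.

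For (2), take $\kappa=\sqrt{dnq}$ and $s=\kappa(1+\eta)$ with $\eta=C(\kappa^{-1/2}+n^{-c_0})$. By \eqref{eq:bennett}, $d\|V\|\le\kappa^2+O(\kappa\sqrt{\log n})$ with very high probability. By (1), $B=O(\kappa)$. Hence Lemma \ref{lem:IB} gives
\[
\|B\|\le s+\kappa^2/s+O(\sqrt{\log n})\le2\kappa+\kappa\eta^2+O(\sqrt{\log n}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:IB}]
Since $|b_\tau|^2=d+1$, we have $\|A_\tau\|=d$ and
\begin{equation}\label{eq:square}
A_\tau^2=d\,\Pi_\tau-(d-1)A_\tau.
\end{equation}
For real $|z|\le1/s$ consider the symmetric matrix
\[
\mathcal M(z):=1-\sum_\tau z\xi_\tau A_\tau(1+z\xi_\tau A_\tau)^{-1}.
\]
Suppose that $\mathcal M(z)u=0$ with $u\ne0$, and put $f_\tau:=(1+z\xi_\tau A_\tau)^{-1}u\neq0$. Then $\sum_\tau z\xi_\tau A_\tau f_\tau=u$, so $z(\cN f)_\tau=u-z\xi_\tau A_\tau f_\tau=f_\tau$. This contradicts $|z|\spr\cN<1$. Thus $\mathcal M(z)$ is invertible, and by continuity from $z=0$ it is positive definite.

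For $|x|\le d/s$ we have $x/(1+x)\ge x-x^2/(1-d/s)$. Taking $z=\pm1/s$ and multiplying by $s$, we get
\[
\pm B\le s+\frac1{s-d}\sum_\tau\xi_\tau^2A_\tau^2.
\]
Finally, by \eqref{eq:square},
\[
\sum_\tau\xi_\tau^2A_\tau^2=dV-(d-1)\bigl((1-2p)B+q(nP-d)\bigr)\le dV+d(\|B\|+d).\qedhere
\]
\end{proof}

It remains to prove Proposition \ref{prop:spr}, for which we need some terminology.

\begin{defn}[Walks]
The \emph{incidence graph} of a family $F$ of $d$-cells is the bipartite graph that joins each $\tau\in F$ to its $d+1$ faces. We call $F$ \emph{connected} if this graph is connected. The \emph{defect} of a connected family is
\[
g(F):=|F|+d-\Bigl|\bigcup_{\tau\in F}\tau\Bigr|.
\]
A \emph{walk} of length $k$ is a sequence $\sigma_0,\tau_1,\sigma_1,\dots,\tau_k,\sigma_k$ in which $\sigma_{i-1}$ and $\sigma_i$ are distinct faces of $\tau_i$. It takes $2k$ \emph{steps} in the incidence graph. It is \emph{non-backtracking} if $\tau_i\ne\tau_{i+1}$ for all $i$, and it is \emph{in $X$} if all $\tau_i$ belong to $X$.
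\end{defn}

The \emph{cycle rank} of a connected graph is the number of edges minus the number of vertices plus one.

\begin{claim}\label{claim:rank}
Let $F$ be connected and nonempty. Let $\Gamma$ be a connected subgraph of its incidence graph with at least one edge and with $l$ leaves. Then the cycle rank $r$ of $\Gamma$ is at most $d\,g(F)$, and
\begin{equation}\label{eq:degsum}
\sum_{x\in\Gamma}(\deg_\Gamma x-2)_+=2r-2+l.
\end{equation}
\end{claim}

\begin{proof}
Start from one face and add the cells of $F$ one at a time, each along a face that is already present. Each cell brings at most one new $0$-cell, so exactly $g(F)$ cells bring none. If a cell brings a new $0$-cell, then its other $d$ faces contain that $0$-cell and are new, and the cycle rank does not change. Otherwise the cycle rank grows by at most $d$. Passing to a subgraph does not increase the cycle rank. The identity \eqref{eq:degsum} follows by summing the degrees.
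\end{proof}

Call a walk of length $2\ell$ \emph{admissible} if $\sigma_{2\ell}=\sigma_0$, if $\tau_i\ne\tau_{i+1}$ for $i\ne\ell$, and if each of its $d$-cells occurs at least twice. Let $\mathcal W_{e,g}$ be the set of admissible walks whose $d$-cells form a family of size $e$ and defect $g$. It is empty unless $0\le g\le e\le\ell$.

\begin{lem}\label{lem:count}
With $m:=24dg+2$ and a constant $C$ depending only on $d$,
\[
|\mathcal W_{e,g}|\le n^{d-g}(dn)^e\,(C\ell)^{C(g+1)}\,m^{4(\ell-e)}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:spr} assuming Lemma \ref{lem:count}]
Let
\[
\ell:=\Bigl\lfloor\frac{\min\{\sqrt\kappa,n^{c_0}\}\log n}{208d}\Bigr\rfloor,
\]
with $c_0$ so small that $(C\ell)^C\le n^{1/2}$ and $(\ell+1)^2\le n^{1/2}$. The block $(\tau_0,\tau)$ of $\cN^\ell$ is the sum of $\xi_{\tau_1}A_{\tau_1}\cdots\xi_{\tau_\ell}A_{\tau_\ell}$ over all sequences with $\tau_{i-1}\ne\tau_i$ and $\tau_\ell=\tau$. Expanding the squared Hilbert--Schmidt norm gives a sum over $\tau_0$ and over pairs of non-backtracking walks with common endpoints. Concatenate the first walk with the reverse of the second. Since $\E[\xi_\tau]=0$, only admissible walks contribute to the expectation. Since $\E|\xi_\tau|^j\le q$ for $j\ge2$, we obtain
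\[
\E[(\spr\cN)^{2\ell}]\le\E\|\cN^\ell\|_{\rm HS}^2\le n^{d+1}\sum_{e,g}q^e|\mathcal W_{e,g}|
\le n^{2d+3/2}\kappa^{2\ell}\sum_{e,g}n^{-g/2}\Bigl(\frac{m^2}\kappa\Bigr)^{2(\ell-e)}.
\]
Every term of the last sum is at most $1$. This is clear if $m^2\le\kappa$. Otherwise $g\ge1$, so $m\le26dg$ and $(m^2/\kappa)^{2\ell}\le\exp(4\ell m/\sqrt\kappa)\le n^{g/2}$. Hence the expectation is at most $n^{2d+2}\kappa^{2\ell}$. By Markov's inequality, $\spr\cN\le\kappa\,n^{(2d+2+D)/(2\ell)}$ with probability at least $1-n^{-D}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $\Gamma$ be the subgraph of the incidence graph formed by the edges that the walk traverses. Only $\sigma_0$ and $\sigma_\ell$ can be leaves. By Claim \ref{claim:rank}, the cycle rank of $\Gamma$ is at most $dg$ and
\begin{equation}\label{eq:excess}
\sum_{x\in\Gamma}(\deg_\Gamma x-2)_+\le2dg.
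\end{equation}
We first count the pairs $(\Gamma,\sigma_0)$, and then the walks on a given $\Gamma$.

List the $d$-cells as $\tau^1,\dots,\tau^e$ in the order of their first visits. Let $s^j$ and $t^j$ be the faces through which the first visit enters and leaves $\tau^j$. Call $j<e$ a \emph{jump} if $s^{j+1}\ne t^j$. There are at most $dg+1$ jumps. Indeed, let $j$ be a jump, and suppose that $\tau^j$ is first visited as $\tau_i$ with $i\ne\ell$. Then $\tau_{i+1}$ was visited before $\tau^j$. Hence one of the two steps $\tau_i\to\sigma_i\to\tau_{i+1}$ uses a new edge and ends at an old vertex, which raises the cycle rank of the graph traced so far. Different jumps give different steps.

The pair $(\Gamma,\sigma_0)$ is determined by the following data.
\begin{itemize}
\item The cell $s^1=\sigma_0$: at most $n^d$ choices.
\item The jumps $j$, and for each of them the cell $s^{j+1}$, which is a face of an earlier cell: at most $(C\ell)^{2(dg+1)}$ choices.
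\item The $g$ indices $j$ for which $\tau^j$ brings no new $0$-cell, and the $0$-cells $\tau^j\setminus s^j$ for all $j$: at most $\ell^g(\ell+d)^gn^{e-g}$ choices.
\item The faces $t^j\neq s^j$ of $\tau^j$: at most $d^e$ choices.
\item The edges of $\Gamma$ other than $\{s^j,\tau^j\}$ and $\{\tau^j,t^j\}$. By \eqref{eq:excess} there are at most $2dg$ of them, giving at most $(C\ell)^{2dg}$ choices.
\end{itemize}
The total is at most $n^{d-g}(dn)^e(C\ell)^{C(g+1)}$.

Now fix $(\Gamma,\sigma_0)$, and call a vertex of degree at least $3$ a \emph{branch point}. Apart from the first step of each half of the walk, every step that does not start at a branch point is forced. Let $F'$ be the set of $d$-cells that are branch points or are adjacent to one. By \eqref{eq:excess}, $|F'|\le6dg$. Every other $d$-cell is visited at least twice, so $F'$ receives at most $2\ell-2(e-|F'|)\le12dg+2(\ell-e)$ visits. A step from a branch point enters or leaves a cell of $F'$. Therefore at most $m+4(\ell-e)$ steps are not forced, and by \eqref{eq:excess} each has at most $2dg+2\le m$ options. This gives at most $m^{m+4(\ell-e)}$ walks. Since $g\le\ell$, we have $m^m\le(C\ell)^{C(g+1)}$, and the proof is complete.
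\end{proof}

\section{Proof of Theorem \ref{thm:outliers}}\label{sec:outliers}

The main step is the following description of $H$ near the cells of atypical degree. Let $\nu_a$ be the semicircle law on $[-2\sqrt a,2\sqrt a]$, where $\nu_0$ is the point mass at $0$.

\begin{prop}\label{prop:local}
Suppose that $a<1$ and $p\le1/2$. There is a deterministic sequence $\eps_n\to0$ such that, with
\[
S:=\{\sigma:|Y_\sigma|>\eps_n\Delta\},\qquad Q:=1-\ind_S,\qquad H':=QHQ,\qquad W:=QH\ind_S,
\]
the following hold with very high probability.
\begin{enumerate}
\item[(1)] $\|H'\|\le2\sqrt a+o(1)$ and $\ind_SH\ind_S=o(1)$.
\item[(2)] For every fixed polynomial $f$,
\[
W^*f(H')W=\Bigl(\int f\,\mathrm d\nu_a\Bigr)v\ind_S+o(1),\qquad Pf(H')W=o(1).
\]
\item[(3)] There is a set $T\supset S$ with $\|P\ind_T\|\le(\log n)^{-2}$ and $(1-\ind_T)H\ind_S=o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:outliers} assuming Proposition \ref{prop:local}]
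By \eqref{eq:B} and the min-max principle,
\begin{equation}\label{eq:interlace}
\lambda_k(B)-d\le\lambda_k\le\lambda_k(\ov B)\quad\text{and}\quad\mu_k(\pm\ov B)\le\mu_k(\pm B)\qquad(k\le M).
\end{equation}
So it suffices to bound $\mu_k(\pm B)$ from above and $\mu_k(\pm\ov B)$ from below. Replacing $\chi_\tau$ by $1-\chi_\tau$ changes the sign of $B$ and preserves $V$, so we may assume that $p\le1/2$.

Put $\ov H:=\ov B/\sqrt{d\Delta}$ and $v_{(k)}:=nq\,\alpha_{(k)}/\Delta$. Let $\phi(x):=\sqrt a\,\Lambda(x/a)$, read as $\sqrt x$ if $a=0$. This expression is jointly continuous in $(a,x)\in[0,1]\times[0,\infty)$, and $v=O(1)$. Our task is therefore to prove, uniformly in $k\le k_n$, that
\begin{equation}\label{eq:goal}
\mu_k(\pm H)\le\phi(v_{(k)})+o(1),\qquad\mu_k(\pm\ov H)\ge\phi(v_{(k)})-o(1).
\end{equation}

We begin with the bulk. By \cite[Theorem 3.1]{KR17}, if $nq\to\infty$ then the empirical spectral measure of $B/\sqrt{dnq}$ converges weakly in probability to $\nu_1$. So for fixed $\eps>0$, the expected number of eigenvalues of $\pm B$ above $(2-\eps)\sqrt{dnq}$ is at least $cN$. Changing one $\chi_\tau$ is a perturbation of rank $d+1$, and changes this number by at most $d+1$. By the bounded differences inequality \cite[Theorem 6.2]{BLM13}, the number is at least $cN/2$ with probability $1-e^{-c'N^2/n^{d+1}}\ge1-e^{-c''n}$. Since $k_n+N-M=o(N)$, interlacing gives with very high probability
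\begin{equation}\label{eq:bulk}
\mu_k(\pm\ov H)\ge\mu_{k+N-M}(\pm H)\ge2\sqrt a-o(1).
\end{equation}
If $a=1$, then $v=1+o(1)$, and Theorem \ref{thm:form}(1) with $t\downarrow1$ gives $\|H\|\le2+o(1)$. This proves \eqref{eq:goal} in that case.

Let $a<1$. Proposition \ref{prop:local} applies equally to $-H$, because $\nu_a$ is symmetric, so we only treat $H$. Fix $x>2a$ and $\eta>0$. Put $t:=\sqrt{x-a}>\sqrt a$ and $\lambda:=t+a/t=\phi(x)>2\sqrt a$. By Proposition \ref{prop:local}(1), $G:=(\lambda-H')^{-1}$ is positive definite and $G=O(1)$. Approximate $y\mapsto(\lambda-y)^{-1}$ uniformly by polynomials on a neighborhood of $[-2\sqrt a,2\sqrt a]$. Since $\int(\lambda-y)^{-1}\nu_a(\mathrm dy)=1/t$, Proposition \ref{prop:local}(2) gives
\[
W^*GW=v\ind_S/t+o(1),\qquad PGW=o(1).
\]
The block of $H-\lambda$ indexed by the complement of $S$ is negative definite. Its Schur complement, an operator on $\R^S$, is
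\[
\mathcal S:=\ind_S(H-\lambda)\ind_S+W^*GW=\frac{v-x}{t}\,\ind_S+o(1).
\]
By Sylvester's law of inertia, $H-\lambda$ and $\mathcal S$ have the same number of nonnegative eigenvalues. Hence
\begin{equation}\label{eq:upper}
|\{k:\mu_k(H)\ge\phi(x)\}|\le|\{\sigma:v_\sigma\ge x-\eta\}|.
\end{equation}

For the converse, let $S_+:=\{\sigma:v_\sigma\ge x+\eta\}$. It is contained in $S$, since $v_\sigma=a+o(1)$ outside $S$. For $f\ne0$ supported in $S_+$ put $u:=f+GWf$. Then
\[
\langle u,(H-\lambda)u\rangle=\langle f,\mathcal Sf\rangle\ge\frac\eta{2t}|f|^2.
\]
Moreover $|u|=O(|f|)$, and $|Pu|=o(|f|)$ by Proposition \ref{prop:local}(3). So the quadratic form of $H-\lambda$ is also positive at $u-Pu$. The vectors $u-Pu$ therefore span a subspace of $\ker P$ of dimension $|S_+|$ on which $\ov H>\lambda$. Hence
\begin{equation}\label{eq:lower}
|\{k:\mu_k(\ov H)>\phi(x)\}|\ge|\{\sigma:v_\sigma\ge x+\eta\}|.
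\end{equation}

Apply \eqref{eq:upper} and \eqref{eq:lower} at the points $x=2a+j\eta$, $1\le j\le C/\eta$, where $C$ is large enough for this grid to extend beyond $\|v\|$. Together with \eqref{eq:bulk}, and since $\phi=2\sqrt a$ on $[0,2a]$, this gives
\[
\phi\bigl((v_{(k)}-3\eta)_+\bigr)-o(1)\le\mu_k(\ov H)\le\mu_k(H)\le\phi\bigl(\max\{v_{(k)},2a\}+3\eta\bigr).
\]
As $\eta$ is arbitrary and $\phi$ is uniformly continuous on bounded sets, \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

In this subsection $np=O(\log n)$. By \eqref{eq:tail}, all degrees are $O(\log n)$ with very high probability. The \emph{distance} between two $(d-1)$-cells is the length of a shortest walk in $X$ between them. The next lemma says that atypical cells are rare, both in every ball and around every $(d-2)$-cell.

\begin{lem}\label{lem:sparse}
Fix $\eps\in(0,1)$ and $R\in\mathbb N$. Let $S=\{\sigma:|Y_\sigma|>\eps\Delta\}$, and let $T$ be the set of cells within distance $R$ of $S$. There are $C,c>0$ such that the following hold with very high probability.
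\begin{enumerate}
\item[(1)] For every $\sigma$, at most $C$ non-backtracking walks in $X$ with length between $1$ and $R$ start at $\sigma$ and end in $S$.
\item[(2)] $\|P\ind_T\|\le n^{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_1:=\eps^2/4$. For deterministic sets $F\subset K^d$ and $\mathcal U\subset K^{d-1}$ of bounded size,
\begin{equation}\label{eq:joint}
\Prob(F\subset X,\ \mathcal U\subset S)\le p^{|F|}n^{-c_1|\mathcal U|}.
\end{equation}
To see this, delete from each $Y_\sigma$, $\sigma\in\mathcal U$, the terms $\xi_\tau$ for which $\tau$ lies in $F$ or contains another cell of $\mathcal U$. At most $|F|+|\mathcal U|$ terms are deleted from each sum. The remaining sums are independent of each other and of the event $F\subset X$. If $\mathcal U\subset S$, each of them has absolute value at least $\eps\Delta/2$. So \eqref{eq:joint} follows from \eqref{eq:tail}.

(1) Put $L:=\lceil(d+D+1)/c_1\rceil$, and fix any $m\in\mathbb N$. There are $O(n^{e+d-g})$ connected families of size $e\le m$ and defect $g$. By \eqref{eq:joint}, outside an event of probability $O((\log n)^mn^{d-c_1L})=O(n^{-D})$, every connected $F\subset X$ with $|F|\le m$ has defect at most $L$ and at most $L$ faces in $S$. Note that $L$ does not depend on $m$.

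Let $L':=2dL+L+1$ and $C:=\sum_{k=1}^R(L')^{2k}$, and take $m=(C+1)R$. Suppose that there are $C+1$ walks as in (1), and let $\Gamma$ be their union in the incidence graph. Its $d$-cells form a connected family of size at most $m$. Every leaf of $\Gamma$ is either $\sigma$ or an element of $S$, so there are at most $L+1$ leaves. By Claim \ref{claim:rank}, all degrees in $\Gamma$ are at most $L'$. But then $\Gamma$ contains at most $C$ walks from $\sigma$ with length between $1$ and $R$, a contradiction.

(2) Let $n_\rho$ be the number of cells of $T$ that contain $\rho$. By the Cauchy--Schwarz inequality, $|\ind_T\delta f|^2\le d\sum_\rho n_\rho f(\rho)^2$. Hence
\[
\|P\ind_T\|^2=\frac1n\|\ind_T\delta\|^2\le\frac dn\max_\rho n_\rho,
\]
and it suffices to show that $n_\rho\le n^{1-c_1/2}$ for all $\rho$.

Fix $j\in\mathbb N$. Consider the $j$-tuples of walks in $X$, of lengths between $0$ and $R$, that start at cells containing $\rho$, end at distinct cells of $S$, and together use no $d$-cell twice. At most $(dn)^k$ walks of length $k$ in the complete complex start at a given cell. So by \eqref{eq:joint} the expected number of such tuples is at most $(n^{1-c_1}(C\log n)^R)^j$.

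Suppose that $n_\rho>n^{1-c_1/2}$ and that all degrees are $O(\log n)$, so that balls of radius $2R+1$ have polylogarithmic size. Then there are at least $(n^{1-c_1/2}/2)^j$ ordered choices of $j$ cells of $T$ that contain $\rho$ and have mutual distances greater than $2R+1$. Joining each to $S$ by a shortest walk produces a tuple as above. By Markov's inequality, this event has probability at most $(2n^{-c_1/2}(C\log n)^R)^j$. Taking $j$ large and summing over $\rho$ proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $A^{(0)}:=1$. For $k\ge1$ let $A^{(k)}$ be the sum of $A_{\tau_1}\cdots A_{\tau_k}$ over all $\tau_1,\dots,\tau_k\in X$ with $\tau_i\ne\tau_{i+1}$. This is a symmetric matrix whose entries are signed counts of non-backtracking walks in $X$. In the setting of Lemma \ref{lem:sparse}, the absolute row sums of $\ind_SA^{(k)}\ind_S$ are at most $C$ for $1\le k\le R$. Since $\Delta\to\infty$, we may let $\eps=\eps_n\to0$ and $R=R_n\to\infty$ so slowly that, with probability $1-O(n^{-D})$,
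\begin{equation}\label{eq:slow}
\|\ind_SA^{(k)}\ind_S\|\le\Delta^{1/4}\quad(1\le k\le R_n),\qquad\|P\ind_T\|\le(\log n)^{-2}.
\end{equation}
We work on the intersection of this event with that of Theorem \ref{thm:form}(1) and with the event $Y=O(\Delta)$. By the definition of $S$ we have $Qv=aQ+o(1)$. So Theorem \ref{thm:form}(1) gives $\|H'\|\le t+a/t+o(1)$ for each $t>\sqrt a$. Letting $t\downarrow\sqrt a$ proves the first claim of (1).

Let $\mathsf D:=\sum_\tau\chi_\tau\Pi_\tau$ be the degree operator. We claim that for $k\ge1$
\begin{equation}\label{eq:rec}
A^{(k+1)}=(A+d-1)A^{(k)}-d(\mathsf D-1_{k\ge2})A^{(k-1)}.
\end{equation}
Let $A^{(k)}_\tau$ be the part of $A^{(k)}$ with $\tau_1=\tau$, and let $A^{(0)}_\tau:=0$. For $\tau\in X$ we have $A^{(k)}_\tau=A_\tau(A^{(k-1)}-A^{(k-1)}_\tau)$. So \eqref{eq:square} gives
\[
A_\tau A^{(k)}_\tau=d\,\Pi_\tau A^{(k-1)}-dA^{(k-1)}_\tau-(d-1)A^{(k)}_\tau.
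\]
Inserting this in $AA^{(k)}=A^{(k+1)}+\sum_{\tau\in X}A_\tau A_\tau^{(k)}$ yields \eqref{eq:rec}.

Put $\Psi_k:=(d\Delta)^{-k/2}A^{(k)}\ind_S$, where $k$ is always fixed. Then $\Psi_k=\ind_T\Psi_k$. By \eqref{eq:B} and \eqref{eq:slow}, $(A-B)\ind_T=o(1)$. Also $\mathsf D/\Delta=v+o(1)$, because $V=(1-2p)\mathsf D+(n-d)p^2$. Since $H$ and $v$ are $O(1)$, induction on $k$ in \eqref{eq:rec} shows that $\Psi_k=O(1)$ and
\begin{equation}\label{eq:psi}
\Psi_0=\ind_S,\qquad\Psi_1=H\ind_S+o(1),\qquad\Psi_{k+1}=H\Psi_k-v\Psi_{k-1}+o(1)\quad(k\ge1).
\end{equation}
By \eqref{eq:slow},
\begin{equation}\label{eq:psismall}
\ind_S\Psi_k=o(1),\qquad P\Psi_k=o(1)\qquad(k\ge1).
\end{equation}
The case $k=1$, together with $\Psi_1=\ind_T\Psi_1$, gives the rest of (1) and all of (3).

Multiply \eqref{eq:psi} by $Q$ on the left. Using \eqref{eq:psismall} and $Qv=aQ+o(1)$, we find
\[
\Psi_1=W+o(1),\qquad\Psi_2=H'\Psi_1+o(1),\qquad\Psi_{k+1}=H'\Psi_k-a\Psi_{k-1}+o(1)\quad(k\ge2).
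\]
Thus $\Psi_{k+1}=u_k(H')W+o(1)$, where $u_0=1$, $u_1(y)=y$ and $u_{k+1}(y)=yu_k(y)-au_{k-1}(y)$. These are rescaled Chebyshev polynomials of the second kind (monomials if $a=0$), and $\int u_k\,\mathrm d\nu_a=1_{k=0}$. By \eqref{eq:psismall}, $Pu_k(H')W=o(1)$. By \eqref{eq:psi} and \eqref{eq:psismall},
\[
W^*u_k(H')W=\ind_SH\Psi_{k+1}+o(1)=\ind_S\Psi_{k+2}+v\ind_S\Psi_k+o(1)=1_{k=0}\,v\ind_S+o(1).
\]
This proves (2) for $f=u_k$, and the general case follows by linearity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Since $b_\tau^*P=0$, we have $A_\tau P=\Pi_\tau P$, and hence $BP=YP$. With respect to the decomposition $\im P\oplus\ker P$, \eqref{eq:B} therefore reads
\begin{equation}\label{eq:block}
A=\begin{pmatrix}(n-d)p+Z&J^*\\ J&\ov B-dp\end{pmatrix},\qquad Z:=PYP,\quad J:=(1-P)YP,
\end{equation}
where $Z$ and $J$ are regarded as operators defined on $\im P$. We need three further results, whose proofs come after that of the theorem.

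\begin{lem}\label{lem:degrees}
If $\gamma\in[0,d)$ is fixed and $k=n^{\gamma+o(1)}$, then $\alpha_{(k)}=(1+o(1))\wh\alpha_\gamma$ with high probability.
\end{lem}

\begin{prop}\label{prop:ZJ}
\begin{enumerate}
\item[(1)] With very high probability $Z=O(\sqrt{q\log n})$. With high probability both $\mu_1(Z)$ and $-\lambda_1(Z)$ are equal to $(2+o(1))\sqrt{(d-1)q\log n}$.
\item[(2)] With very high probability $\|J^*J-nq\|\le n^{-1/3}nq$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:clusters}
Suppose that $np\ge E$, and fix $\eps>0$. With very high probability, if $\|B\|\le(1-\eps)np$, then uniformly in $i$
\[
\lambda_i=\lambda_i(\ov B)+O(1)\quad(i\le M),\qquad\lambda_{M+i}=\theta+\lambda_i(Z)+o(1)\quad(i\le N-M).
\]
If $p\ge n^{-1/2}$, the error $o(1)$ may be replaced by $O(\sqrt q)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Lambda$ is nondecreasing and $\Lambda(\alpha)/\sqrt\alpha$ is nonincreasing. So Theorem \ref{thm:outliers} and Lemma \ref{lem:degrees} show that, for $k=n^{\gamma+o(1)}$, with high probability
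\begin{equation}\label{eq:rigid}
\mu_k(\pm B),\ \mu_k(\pm\ov B),\ -\lambda_k\ =\ \sqrt{dnq}\,\Lambda(\wh\alpha_\gamma)+o(E).
\end{equation}
The case $k=1$ is part (1). Under the assumption of part (2), it also gives $\|B\|\le(1-\eps)np$ for some $\eps>0$. Part (2) then follows from Propositions \ref{prop:clusters} and \ref{prop:ZJ}(1).

In part (3) we have $nq\le np=O(E)$, so that $Z$ and $J$ are $o(E)$. By \eqref{eq:block} and Weyl's inequality, the ordered eigenvalues of $A$ agree up to $o(E)$ with the ordered list consisting of $M':=N-M$ copies of $np$ and the numbers $\beta_k:=\mu_k(\ov B)$. Since $\beta_1=(1+o(1))E\ge np-o(E)$, we get
\begin{gather*}
\lambda_N=(1+o(1))E,\qquad\lambda_{M+1}=\max\{np,\beta_{M'}\}+o(E),\\
\lambda_M=\max\bigl\{\min\{np,\beta_1\},\beta_{M'+1}\bigr\}+o(E)=\max\{np,\beta_{M'+1}\}+o(E).
\end{gather*}
Finally, \eqref{eq:rigid} with $\gamma=d-1$ gives $\beta_{M'}-\beta_{M'+1}=o(E)$.
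\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:gap} and \ref{cor:threshold}]
Along a subsequence, $np/E$ has a limit in $[0,\infty]$. Since $1+\sqrt{q\log n}=o(E)$, Corollary \ref{cor:gap} follows from Theorem \ref{thm:main}(2) and (3) and Remark \ref{rem:E}.

In Corollary \ref{cor:threshold}(1), for every fixed $\eta>0$, \eqref{eq:tail} gives
\[
\Prob(\alpha_{(1)}\ge2+\eta)\le n^de^{-nq\,h(2+\eta)}=o(n^{-D}).
\]
Moreover $E=2\sqrt{dnq}=o(np)$. The claim now follows from Theorem \ref{thm:outliers}, \eqref{eq:interlace}, and Propositions \ref{prop:ZJ}(1) and \ref{prop:clusters}, all used with $D+1$ in place of $D$. In part (2) we have $h(\wh\alpha_0)\ge d/b>h(2)$, and Theorem \ref{thm:main}(1) applies. Part (3) follows from Theorem \ref{thm:form}(2) and \eqref{eq:interlace}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:degrees}}

If $a=1$, then $\wh\alpha_\gamma$ and all $\alpha_\sigma$ are $1+o(1)$. So let $a<1$, and by symmetry let $p\le1/2$. Then $\wh\alpha_\gamma$ is bounded away from $1$ and $nq\,\wh\alpha_\gamma=O(\log n)$. Fix a small $\eps>0$. By convexity, $h((1+\eps)\wh\alpha_\gamma)\ge(1+\eps)h(\wh\alpha_\gamma)$ and $h((1-\eps)\wh\alpha_\gamma)\le(1-\eps)h(\wh\alpha_\gamma)$.

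By \eqref{eq:tail}, the expected number of cells with $\alpha_\sigma\ge(1+\eps)\wh\alpha_\gamma$ is at most $n^{d-(1+\eps)(d-\gamma)}=o(k)$. Markov's inequality gives the upper bound.

For the lower bound, fix a set $I$ of $\lfloor n/\log n\rfloor$ vertices. For each of the $n^{d-o(1)}$ cells $\sigma\subset I$, count the $\tau\in X$ with $\tau\cap I=\sigma$. These counts are independent binomial variables with mean $nq(1+O(1/\log n))$. By Stirling's formula, each equals $j:=\lceil(1-\eps)nq\,\wh\alpha_\gamma\rceil$ with probability
\[
\exp\bigl(-nq\,h((1-\eps)\wh\alpha_\gamma)+O(\log\log n)\bigr)\ge n^{-(1-\eps)(d-\gamma)-o(1)}.
\]
So the number of counts equal to $j$ is binomial with mean at least $n^{\gamma+\eps(d-\gamma)-o(1)}$, and it exceeds $k$ with high probability. The corresponding cells satisfy $V_\sigma\ge(1-p)^2j$, which completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:ZJ}}

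(1) Every unit vector of $\im P$ has the form $\delta f/\sqrt n$ with $|f|=1$. So $\|Z\|\le\|\delta^*Y\delta\|/n$. Write $\delta^*Y\delta/n=\mathrm{diag}(y_\rho)+U$, where $U$ has zero diagonal and
\[
y_\rho=\frac1n\sum_{\sigma\supset\rho}Y_\sigma=\frac2n\sum_{\tau\supset\rho}\xi_\tau.
\]
Testing $Z$ on the coboundary of the indicator function of $\rho$ gives
\begin{equation}\label{eq:Z}
\lambda_1(Z)\le\frac{n\,y_\rho}{n-d+1}\le\mu_1(Z),\qquad\|Z\|\le\max_\rho|y_\rho|+\|U\|.
\end{equation}

We first show that $U=o(\sqrt{q\log n})$ with very high probability. We localize as in Garland's method (cf.\ \cite{GW16}). For a set $\eta$ of $d-2$ vertices, let $U^\eta$ be the submatrix of $U$ indexed by the cells $\eta\cup\{x\}$. Its off-diagonal entries are
\[
U^\eta_{xx'}=\pm\frac1n\sum_{z\notin\eta\cup\{x,x'\}}\xi_{\eta\cup\{x,x',z\}}
\]
with deterministic signs. Each nonzero entry of $U$ belongs to exactly one $U^\eta$, and each $\rho$ contains $d-1$ sets $\eta$. Hence $\|U\|\le(d-1)\max_\eta\|U^\eta\|$.

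Split the upper triangular part $x<x'$ of $U^\eta$ into three matrices, according to whether $z<x$, $x<z<x'$ or $z>x'$. In each of the three, a variable $\xi_\tau$ occurs in at most one entry. So each has independent centered entries, with second moments at most $q/n$ and fourth moments at most $4q^2/n^2$. Lata{\l}a's theorem \cite[Theorem 2]{Lat05} states that a matrix $G$ with independent centered entries satisfies
\[
\E\|G\|\le C\Bigl(\max_i\Bigl(\sum_j\E G_{ij}^2\Bigr)^{1/2}+\max_j\Bigl(\sum_i\E G_{ij}^2\Bigr)^{1/2}+\Bigl(\sum_{i,j}\E G_{ij}^4\Bigr)^{1/4}\Bigr).
\]
Thus $\E\|U^\eta\|=O(\sqrt q)$. As a function of $(\chi_\tau)$, the norm $\|U^\eta\|$ is convex, and it is $\sqrt{6/n}$-Lipschitz, as one sees from the Hilbert--Schmidt norm. A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ \cite[Theorem 6.10]{BLM13}. So with very high probability $U=O(\sqrt q+\sqrt{\log n/n})=o(\sqrt{q\log n})$.

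Next, $y_\rho$ has variance at most $2q$, and its summands are bounded by $2/n=o(\sqrt{q/\log n})$. There are at most $n^{d-1}$ cells $\rho$. By \eqref{eq:bennett}, $\max_\rho|y_\rho|$ is $O(\sqrt{q\log n})$ with very high probability, and at most $(2+o(1))\sqrt{(d-1)q\log n}$ with high probability.

For the matching lower bound, fix a set $I$ of $\lfloor n/\log n\rfloor$ vertices. For $\rho\subset I$ let $y'_\rho:=\frac2n\sum_{\tau:\,\tau\cap I=\rho}\xi_\tau$. The difference $y_\rho-y'_\rho$ has variance $O(q/\log n)$. By \eqref{eq:bennett}, with high probability it is $O(\sqrt q)$ for all $\rho\subset I$. The $n^{d-1-o(1)}$ variables $y_\rho'$ are independent, centered and rescaled binomials of variance $(2+o(1))q$. Since $n^2q\ge n$, the de Moivre--Laplace theorem for moderate deviations gives, for fixed $\eps\in(0,1)$,
\[
\Prob\bigl(\pm y'_\rho\ge2(1-\eps)\sqrt{(d-1)q\log n}\bigr)=n^{-(1-\eps)^2(d-1)+o(1)}.
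\]
So with high probability each of these two events occurs for some $\rho\subset I$. In view of \eqref{eq:Z}, this proves (1).

(2) We have $J^*J=PY^2P-Z^2$ and $Z^2=O(q\log n)$. Order the $d$-cells arbitrarily. Then
\[
Y^2-(n-d)q=\sum_\tau\xi_\tau w_\tau,\qquad w_\tau:=\Pi_\tau\Bigl(1-2p+2\sum_{\tau'<\tau}\xi_{\tau'}\Pi_{\tau'}\Bigr).
\]
By \eqref{eq:bennett}, with very high probability $\|w_\tau\|\le\omega:=C\sqrt{nq}\log n$ for all $\tau$. Replace $w_\tau$ by $0$ whenever this bound fails. Then $\Xi_\tau:=\xi_\tau Pw_\tau P$ is a martingale difference sequence. The diagonal entries of $P$ equal $d/n$, so $\|\Pi_\tau P\Pi_\tau\|\le d(d+1)/n$. Consequently
\[
\|\Xi_\tau\|\le\frac{C\omega}n,\qquad\sum_\tau\E\bigl[\Xi_\tau^2\,\big|\,(\xi_{\tau'})_{\tau'<\tau}\bigr]\le\frac{Cq\omega^2}n\sum_\tau P\Pi_\tau P\le Cq\omega^2.
\]
The matrix Freedman inequality \cite[Theorem 1.2]{Tro11} states that a martingale of symmetric $N\times N$ matrices starting at $0$, with increments bounded by $R$ and predictable quadratic variation bounded by $w$, has norm at least $x$ with probability at most $2Ne^{-x^2/(2w+2Rx/3)}$. Hence with very high probability
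\[
\sum_\tau\Xi_\tau=O\bigl(\omega\sqrt{q\log n}\bigr)=O\bigl(nq\cdot n^{-1/2}\log^{3/2}n\bigr),
\]
and (2) follows.\qed

\subsection{Proof of Proposition \ref{prop:clusters}}

We work on the very high probability events of Theorem \ref{thm:form}(1) and Proposition \ref{prop:ZJ}. In particular $B=O(\sqrt\Delta)$, and both $Z$ and $J$ are $O(\sqrt{nq})=o(np)$.

Let $s:=\eps np/2$. Applying $2|\langle u',Ju\rangle|\le s|u|^2+\|J\|^2|u'|^2/s$ in \eqref{eq:block}, we get
\[
A\ge\bigl((n-d)p+Z-s\bigr)\oplus\bigl(\ov B-dp-\|J\|^2/s\bigr).
\]
The spectrum of the first block lies above that of the second, and $\|J\|^2/s=O(1)$. Together with \eqref{eq:interlace}, this proves the claim for $i\le M$.

Now let $\lambda=\lambda_{M+i}$ and $x:=\lambda+dp$. By Weyl's inequality $x=np+O(\sqrt{nq})$, so $x-\ov B\ge\eps np/2$. Put $\Theta:=J^*(x-\ov B)^{-1}J$. The matrix $A-\lambda$ has exactly $M$ more negative eigenvalues than its Schur complement $(n-d)p+Z+\Theta-\lambda$, and their kernels have the same dimension. Therefore
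\begin{equation}\label{eq:schur}
\lambda_{M+i}=(n-d)p+\lambda_i(Z+\Theta).
\end{equation}
From the identity
\[
\Theta=\frac{J^*J}{np}+\frac1{np}J^*(x-\ov B)^{-1}(\ov B+np-x)J
\]
and Proposition \ref{prop:ZJ}(2), we obtain
\begin{equation}\label{eq:theta}
\|\Theta-(1-p)\|\le C(1-p)\Bigl(n^{-1/3}+\frac{\sqrt{nq}}{np}+\frac{\|BJ\|}{np\sqrt{nq}}\Bigr).
\end{equation}
By \eqref{eq:schur} and Weyl's inequality, it remains to bound the right-hand side of \eqref{eq:theta}.

The trivial estimate $BJ=O(\sqrt{\Delta\,nq})$ bounds it by $C(1-p)(n^{-1/3}+\sqrt\Delta/(np))$. If $p\ge n^{-1/2}$, then $\Delta=O(np)$, and the ratio of this bound to $\sqrt q$ is at most
\[
Cp^{-1/2}\bigl(n^{-1/3}+(np)^{-1/2}\bigr)=O(1),
\]
as required. For general $p$, the bound is $o(1)$ whenever $\sqrt\Delta=o(np)$.

Passing to a subsequence, we are left with the case $np=O(\sqrt\Delta)$. Since $\sqrt\Delta\le E\le np$, it is enough to show that $HJ=o(\sqrt{nq})$. Here $p\le1/2$, $a=0$ and $\Delta=O(\log n)$, so Proposition \ref{prop:local} applies. Its parts (1) and (3) give
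\[
H(1-\ind_T)=H'(1-\ind_T)+\ind_SH(1-\ind_T)=o(1).
\]
Moreover, $Y$ is diagonal and $Y=O(\log n)$ with very high probability, so
\[
\|\ind_TJ\|\le\|Y\ind_TP\|+\|\ind_TPYP\|\le2\|Y\|\,\|P\ind_T\|=o(1).
\]
Therefore $\|HJ\|\le\|H(1-\ind_T)\|\,\|J\|+\|H\|\,\|\ind_TJ\|=o(\sqrt{nq})$, which completes the proof.\qed

\end{document}
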